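\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\suml}{\mathop{{\sum}^{(l)}}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{\textbf{Proof}}: }{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
\begin{Large}
\textbf{Non-perturbative renormalization of tensorial field theories\\ on the homogeneous spaces $SU(2)/U(1)$ and $SO(4)/SO(3)$}
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\textit{We remove the ultraviolet cut-off in the quartic melonic group field theory on $(SO(D)/SO(D-1))^{\times d}$ with covariant closure and simplicity constraints, for all $D,d\geq3$ with $(D-1)(d-3)<4$. This range contains the rank four model of Lahoche and Oriti on $SU(2)/U(1)$, and the rank four model with Barrett--Crane constraints on $SO(4)/SO(3)$. For every positive coupling, finitely many quadratic counter-terms make the regularized measures converge to a non-Gaussian probability measure. Its correlation functions are Borel summable, so that these models are in particular renormalizable to all orders. The coupling is not renormalized, and the stated range is exactly the one in which the melonic one-loop four-point graph converges.}
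\end{abstract}

\section{Introduction}

A group field theory (GFT) generates spin foam amplitudes as the Feynman amplitudes of a field on several copies of a Lie group \cite{GFT}. Its functional integral is meant to define the sum over all spin foams and all representation labels. To make sense of it one must renormalize the divergences at large labels, and then sum a divergent perturbative series.

Most progress on both problems concerns tensorial models (TGFTs), whose interactions are the invariants of colored tensor models \cite{GR}. Perturbative renormalizability was first proved on $U(1)$ \cite{BGR}, then in the presence of the closure constraint \cite{COR}, and then on $SU(2)$ \cite{COR2}. On the constructive side, the cut-off has been removed in the quartic melonic models $T^4_3$ and $T^4_4$ \cite{DR,RVT,CF}, and in their versions with a $U(1)$ closure constraint \cite{Lahoche}.

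Models of four-dimensional gravity need simplicity constraints as well. In the Barrett--Crane version \cite{BC}, imposed covariantly by Baratin and Oriti \cite{BO}, these reduce each of the four arguments of the field to $SO(4)/SO(3)$. For simplicial interactions, radiative corrections of gravity models have been studied on selected graphs \cite{KMRTV,FO}, and one variant has finite amplitudes \cite{Perez}. The closest work to ours is that of Lahoche and Oriti \cite{LO}. They defined the tensorial models on $(SO(D)/SO(D-1))^{\times d}$, derived an Abelian power counting, and carried out a perturbative renormalization analysis for $(D,d)=(3,4)$. The gravitational case $D=d=4$ is non-renormalizable according to that counting, and they left it open. Carrozza, Lahoche and Oriti \cite{CLO} later renormalized a rank four $SU(2)$ model without simplicity constraints, and identified the form of the counter-terms as the main open difficulty for the constrained models. We know of no renormalizability theorem for the tensorial model with $D=d=4$.

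In the present paper we prove such a theorem for the quartic melonic interaction of \cite{LO}, and we prove it beyond perturbation theory. For $(D,d)=(3,4)$, for $(D,d)=(4,4)$, and for $d=3$ with any $D\geq 3$, we construct the limit measure at every positive coupling. We show that it is not Gaussian and that its perturbative series is Borel summable. The Barrett--Crane model requires no more than four counter-terms: a mass, a Laplacian and two non-local quadratic terms.

Our result also revises one conclusion of \cite{LO}. The Abelian degree overestimates the four-point melon, and the covariant model with $(D,d)=(3,4)$ is super-renormalizable, with no running coupling. Section \ref{sec:disc} locates the discrepancy.

Several of our tools are borrowed. The intermediate field, and its translation by the renormalized tadpole, are used in \cite{DR,RVT,Lahoche}. It is observed in \cite{Lahoche} that a $U(1)$ closure constraint makes this field diagonal, and Proposition \ref{prop:vertex} is a non-Abelian counterpart. Writing the interaction as the square of a centered quadratic form, relative to an adjusted Gaussian measure, is standard for Hartree measures \cite{FKSS,LNR}. Regularized determinants appear in Seiler's treatment of the Yukawa model \cite{Seiler}. We combine these ideas with Gaussian concentration, and need no cluster expansion.

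Section 2 defines the models and states the main theorem. Section 3 rewrites them in representation variables. Section 4 gives the power counting, and Section 5 the counter-terms. The theorem is proved in Section 6. A two-loop computation is deferred to the Appendix.

\section{Preliminary: tensorial field theories on $\mathcal{S}_{D-1}^{\times d}$}

\subsection{Definition}

Let $D,d\geq3$, $n=D-1$, $G=SO(D)$ and $m^2>0$. For $k$ in the sphere $\mathcal S_n$, let $H_k\simeq SO(D-1)$ be its stabilizer. All invariant measures have mass one. Replacing $G$ by its double cover changes nothing below, so $D=3$ is the case $SU(2)/U(1)$.

We write $V_l$ for the spherical harmonics of degree $l$ on $\mathcal S_n$, $d_l\asymp(1+l)^{n-1}$ for their dimension, and $E_l=l(l+n-1)$. The heat kernel $\mathcal K^G_\alpha$ on $G$ is normalized to act on $V_l$ as $e^{-\alpha E_l}$. For $\Lambda\geq1$, let $\mu_\Lambda$ be the law of the centered complex Gaussian field $\Psi$ on $G^d$ with covariance
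\begin{equation}\label{cov}
\int d\mu_\Lambda\,\Psi(\mathbf g)\bar\Psi(\mathbf g')=\int_{\Lambda^{-2}}^{\infty}d\alpha\,e^{-\alpha m^2}\int_Gdh\int_{\mathcal S_n}dk\,\prod_{i=1}^d\int_{H_k}dh_i\,\mathcal K^G_\alpha(g_i\,h\,h_i\,g_i'^{-1}).
\end{equation}
This is the effective propagator of \cite[Section 3]{LO}. The variable $h$ imposes closure, and the $h_i$ impose simplicity with respect to the normal $k$. The quartic melonic bubble of color $c$ is
\[
\Tr_{b_c}(\Psi)=\int dg_c\,dg_c'\,\Big|\int\prod_{i\neq c}dg_i\,\Psi(\dots,g_c,\dots)\bar\Psi(\dots,g'_c,\dots)\Big|^2 .
\]
For a function $f$ on $\mathbb N$, let $f(\hat l_c)$ be the operator that multiplies by $f(l)$ the component of $\Psi$ carrying the representation $V_l$ in its $c$-th argument.

\begin{definition}
Given $\lambda>0$ and a real function $t_\Lambda$ on $\mathbb N$, the regularized model is the normalized measure $\nu_\Lambda\propto e^{-S_\Lambda}\mu_\Lambda$, where
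\begin{equation}\label{action}
S_\Lambda(\Psi)=\frac\lambda2\sum_{c=1}^d\Tr_{b_c}(\Psi)-\lambda\sum_{c=1}^d\Big\langle\Psi,\frac{t_\Lambda(\hat l_c)}{d_{\hat l_c}}\Psi\Big\rangle .
\end{equation}
Its correlation functions are the moments $\int d\nu_\Lambda\prod_{i=1}^k\langle J_i,\Psi\rangle\langle\Psi,J_i'\rangle$, with $J_i,J_i'$ smooth.
\end{definition}

\subsection{Main result}

Let $\omega=n(d-2)-2$, which will be the degree of the melonic tadpole.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{range}
(D-1)(d-3)<4 .
\end{equation}
There are a polynomial $\tau_\Lambda$ of degree at most $\omega/2$ and numbers $a_\Lambda,b_\Lambda$, all independent of $\lambda$ and with $a_\Lambda=b_\Lambda=0$ unless $D=d=4$, such that the choice
\begin{equation}\label{ct}
t_\Lambda(l)=\tau_\Lambda(E_l)-\lambda\Big(a_\Lambda+b_\Lambda\frac{E_l}{l+1}\Big)
\end{equation}
has the following properties.
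\begin{itemize}
\item[(i)] For every $\lambda>0$, $\nu_\Lambda$ is well defined. As $\Lambda\to\infty$ it converges weakly, together with all its correlation functions, to a probability measure $\nu$ on the Sobolev space $H^{-s}(G^d)$, for any $s$ with $2s>n(d-1)-2$.
\item[(ii)] For every $\lambda>0$, $\nu$ is not Gaussian.
\item[(iii)] Each perturbative coefficient of each correlation function converges as $\Lambda\to\infty$. The limit series is Borel summable, and for small $\lambda>0$ its Borel sum is the correlation function of $\nu$. The latter is real analytic on $0<\lambda<\infty$, and is therefore determined by the series at every coupling.
\end{itemize}
\end{theorem}

Throughout, $K$ denotes a positive constant that may change from line to line. It never depends on $\Lambda$, on representation labels, or on the scale $R$ introduced below.

\section{Covariant formulation in representation variables}

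\subsection{The propagator}

Fix $k_0\in\mathcal S_n$. The irreducible representations of $G$ with a non-zero $H_{k_0}$-fixed vector are the $V_l$, and the unit fixed vector $v_l$ is unique up to a phase. The zonal function $P_l=\langle v_l,g\,v_l\rangle$ depends only on the angle $\theta$ between $k_0$ and $x=gk_0$. It satisfies $|P_l|\leq P_l(0)=1$ and $\int P_lP_{l'}\,dx=\delta_{ll'}/d_l$.

For $\bl=(l_1,\dots,l_d)$ let $V_\bl=\otimes_iV_{l_i}$ and $v_\bl=\otimes_iv_{l_i}$. Let $\Pi$ be the projector onto the $G$-invariant vectors of $V_\bl$. We set
\[
N(\bl)=\|\Pi v_\bl\|^2=\int_{\mathcal S_n}\prod_{i=1}^dP_{l_i}\,dx,\qquad
C(\bl)=\frac{N(\bl)}{m^2+\sum_iE_{l_i}},\qquad
C_\Lambda(\bl)=e^{-(m^2+\sum_iE_{l_i})/\Lambda^2}C(\bl).
\]
When $N(\bl)>0$, let $\iota_\bl=\Pi v_\bl/\|\Pi v_\bl\|$ be the normalized Barrett--Crane intertwiner. Labels with $N(\bl)=0$ play no role.

\begin{proposition}\label{prop:cov}
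Let $\mathbf m$ run over an orthonormal product basis of $V_\bl$, and consider the orthonormal functions $e_{\bl,\mathbf m}(\mathbf g)=(\prod_id_{l_i})^{1/2}\langle\mathbf m,(g_1\otimes\dots\otimes g_d)\iota_\bl\rangle$. Under $\mu_\Lambda$ we have $\Psi=\sum\varphi_{\bl,\mathbf m}e_{\bl,\mathbf m}$, where the $\varphi_{\bl,\mathbf m}$ are independent complex Gaussians of variance $C_\Lambda(\bl)$.
\end{proposition}
\begin{pf}
Expand the heat kernels in \eqref{cov} in characters and write $k=gk_0$. The integrals over the $h_i$ keep only the representations $V_\bl$, on which they give $g|v_\bl\rangle\langle v_\bl|g^{-1}$. The integral over $h$ multiplies this on the left by $\Pi$, and $\Pi g=\Pi$. The integral over $k$ then replaces $g^{-1}$ by $\Pi$. The result is $N(\bl)|\iota_\bl\rangle\langle\iota_\bl|$. After integration over $\alpha$, \eqref{cov} equals $\sum C_\Lambda(\bl)e_{\bl,\mathbf m}(\mathbf g)\bar e_{\bl,\mathbf m}(\mathbf g')$.
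\end{pf}

\begin{lemma}\label{lem:sum}
For each color $c$, $N(\bl)$ vanishes when $l_c>\sum_{i\neq c}l_i$, and
\begin{equation}\label{sumrules}
\sum_{l_c}d_{l_c}N(\bl)=1,\qquad \sum_{l_c}d_{l_c}N(\bl)^2=\int_{\mathcal S_n}\prod_{i\neq c}P_{l_i}^2\,dx .
\end{equation}
In particular $0\leq N(\bl)\leq1/\max_cd_{l_c}$.
\end{lemma}
\begin{pf}
The product $\prod_{i\neq c}P_{l_i}$ is a polynomial in $\cos\theta$ of degree $\sum_{i\neq c}l_i$. Its expansion in zonal functions is $\sum_{l_c}d_{l_c}N(\bl)P_{l_c}$. Evaluation at $\theta=0$ gives the first identity, and Parseval's formula the second.
\end{pf}

\subsection{The melonic vertex}

Regard $\varphi_\bl=(\varphi_{\bl,\mathbf m})_{\mathbf m}$ as a vector in $V_\bl$, and let $\Tr_{\neq c}$ be the partial trace over the colors other than $c$. Define the $d_l\times d_l$ Hermitian matrices
\[
M_{c,l}=\sum_{\bl\,:\,l_c=l}\Tr_{\neq c}|\varphi_\bl\rangle\langle\varphi_\bl| .
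\]

\begin{proposition}\label{prop:vertex}
The action \eqref{action} equals
\begin{equation}\label{action2}
S_\Lambda=\sum_{c,l}\frac{\lambda}{d_l}\Big(\frac12\Tr M_{c,l}^2-t_\Lambda(l)\,\Tr M_{c,l}\Big).
\end{equation}
\end{proposition}
\begin{pf}
The bubble $\Tr_{b_c}(\Psi)$ is the trace of the square of the operator $\Tr_{\neq c}|\Psi\rangle\langle\Psi|$ on $L^2(G)$. In the Peter--Weyl basis, $\Psi=\oplus_\bl\,\varphi_\bl\otimes\iota_\bl$. The $(l,l')$ block of this operator is therefore a sum of terms
\[
\Tr_{\neq c}|\varphi_\bl\rangle\langle\varphi_{\bl'}|\otimes\Tr_{\neq c}|\iota_\bl\rangle\langle\iota_{\bl'}|,
\]
where $l_c=l$, $l'_c=l'$, and $l_i=l'_i$ for $i\neq c$. The second factor intertwines $V_{l'}$ and $V_l$. By Schur's lemma it vanishes if $l\neq l'$. If $l=l'$ it is a scalar matrix of trace one, hence $\mathbb I/d_l$. The operator is thus $\oplus_lM_{c,l}\otimes\mathbb I/d_l$, and \eqref{action2} follows.
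\end{pf}

The multiplier $1/d_l$ has a geometric meaning. By Schur's lemma again, it is the average over $k$ of the simplicity projector of a single strand.

\section{Power counting beyond the Abelian approximation}

We measure the scale of a mode by $p(\bl)=1+\max_cl_c$. The sum over the $d-1$ internal faces of a melonic loop is written
\[
\suml X=\sum_{l_2,\dots,l_d}d_{l_2}\cdots d_{l_d}\,X(l,l_2,\dots,l_d).
\]
The melonic tadpole and the melonic one-loop four-point graph are governed by
\[
T_\Lambda(l)=\suml C_\Lambda,\qquad B_\Lambda(l)=\suml C_\Lambda^2 .
\]
Indeed, $M_{c,l}$ has mean $T_\Lambda(l)\mathbb I$ and each of its entries has variance $B_\Lambda(l)$. The four-point graph changes the coupling $\lambda/d_l$ in \eqref{action2} by $-\lambda^2B_\Lambda(l)/d_l^2$.

\subsection{Multiscale bound}

Condition \eqref{range} leaves three cases. We fix $\varepsilon=1/10$ and assign two exponents to each:
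\begin{equation}\label{exponents}
(\rho,\gamma)=\begin{cases}(3,\,0)&d=3,\\ (2-\varepsilon,\,1+\varepsilon)&(D,d)=(3,4),\\ (1,\,2+\varepsilon)&(D,d)=(4,4).\end{cases}
\end{equation}

\begin{lemma}\label{lem:pc}
Assume \eqref{range}. Then $C\leq Kp^{-n-1}$, and for every real $\kappa<\rho$ and all $R\geq1$,
\begin{equation}\label{pc}
\suml C^2\,p^{\kappa}\,\one_{p\geq R}\leq K\max(R,1+l)^{\kappa-\rho}.
\end{equation}
Moreover $\sum_\bl d_{l_1}\cdots d_{l_d}\,C(\bl)^3<\infty$.
\end{lemma}
\begin{pf}
The bound on $C$ follows from $N\leq1/\max_cd_{l_c}$. Using the second identity of \eqref{sumrules} for the sum over $l_d$, and $|P_l|\leq1$, we get
\[
\suml N^2\,\one_{p<2R}\leq\int_{\mathcal S_n}\Big(\sum_{j<2R}d_jP_j^2\Big)^{d-2}dx .
\]
For $d=3$ this is at most $KR$, by orthogonality. For $d=4$ we use
\[
d_jP_j(\theta)^2\leq K\min(1+j,\,1/\sin\theta)^{n-1}.
\]
For $n=2$ this follows from Bernstein's inequality $P_j^2\leq2/(\pi j\sin\theta)$, $j\geq 1$ \cite[Theorem 7.3.3]{Szego}. For $n=3$ it follows from $P_j=\sin((j+1)\theta)/((j+1)\sin\theta)$. The integral is then at most
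\[
KR^2\int_0^{\pi/2}\min(R,1/\theta)^{2n-2}\,\theta^{n-1}d\theta ,
\]
which is bounded by $KR^2\log(2R)$ for $n=2$ and by $KR^3$ for $n=3$.

Since $C\leq KNp^{-2}$, the slice $R\leq p<2R$ contributes at most $KR^{-\rho}$ to $\suml C^2$. Summing over dyadic slices, with $p\geq1+l$, gives \eqref{pc}. Finally $C^3\leq KC^2p^{-n-1}$, so the last sum is at most $K\sum_ld_l(1+l)^{-n-1-\rho}<\infty$.
\end{pf}

\subsection{Classification}

\begin{proposition}\label{prop:class}
For any $D,d\geq3$ and any $l$, $B_\Lambda(l)$ has a finite limit as $\Lambda\to\infty$ if and only if \eqref{range} holds.
\end{proposition}
\begin{pf}
Lemma \ref{lem:pc} gives sufficiency. Conversely, let $R\geq1+l$ be dyadic, and restrict the sum to $R\leq l_2,\dots,l_{d-1}<2R$ and $l_d\leq2dR$. On this set, Lemma \ref{lem:sum} gives $\suml N\geq R^{n(d-2)}/K$, while $\suml1\leq KR^{n(d-1)}$. By the Cauchy--Schwarz inequality, $\suml N^2\geq R^{n(d-3)}/K$. These sets are disjoint, and each contributes at least $R^{n(d-3)-4}/K$ to $\suml C^2$. The sum diverges when $n(d-3)\geq4$.
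\end{pf}

The Abelian degree \cite{LO} of this graph is $n(d-2)-4$. The table compares it with the degree given by the two preceding proofs, and lists the counter-terms of Theorem \ref{main}.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(D,d)$&Abelian degree&Actual degree&Span containing $t_\Lambda(l)/d_l$\\ \hline
$(D,3)$&$D-5$&at most $-3$&$E_l^j/d_l$, \ $0\leq2j\leq D-3$\\ \hline
$(3,4)$&$0$&$-2$, up to a logarithm&$1/(2l+1)$, \ $E_l/(2l+1)$\\ \hline
$(4,4)$&$2$&$-1$&$1$, \ $E_l$, \ $1/(l+1)^2$, \ $E_l/(l+1)^3$\\ \hline
\end{tabular}
\end{center}

\subsection{Discussion: comparison with the Abelian counting}\label{sec:disc}

The table is consistent with the Abelian degree as an upper bound. It is not consistent with the logarithmic divergence of the four-point graph found for $(D,d)=(3,4)$ in \cite[Section 6.2]{LO}. That computation aligns the normals of the two lines (the time gauge), and also sets the holonomy of one line to the identity. Either choice can be made for this graph, but not both. The angle between the normals that the two lines carry into a common bubble is gauge invariant, and the two choices together set it to zero instead of integrating over it.

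Propositions \ref{prop:cov} and \ref{prop:vertex} use no gauge fixing. They show that for the covariance \eqref{cov} the graph converges, so the one-loop beta function of \cite{LO} does not apply to this model. They also show that the tadpole carries the non-local factor $1/d_l$.

\section{Counter-terms}

From now on we assume \eqref{range}.

\subsection{The 2-point function at one and two loops}

\begin{lemma}\label{lem:one}
There is a polynomial $\tau_\Lambda$ of degree at most $\omega/2$ such that
\[
u_1(l):=\frac{T_\Lambda(l)-\tau_\Lambda(E_l)}{d_l}
\]
converges for each $l$ as $\Lambda\to\infty$, and $|u_1(l)|\leq K(1+l)^\gamma$.
\end{lemma}
\begin{pf}
Let $\mathcal K_\alpha=\sum_ld_le^{-\alpha E_l}P_l$ be the heat kernel of $\mathcal S_n$. Then
\begin{equation}\label{tadpole}
T_\Lambda(l)=\int_{\Lambda^{-2}}^\infty d\alpha\,e^{-\alpha m^2}\int_{\mathcal S_n}e^{-\alpha E_l}P_l\;\mathcal K_\alpha^{d-1}\,dx .
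\end{equation}
The part $\alpha\geq1$ is bounded uniformly in $l$ and does not depend on $\Lambda$. For $\alpha\leq1$ we have the Gaussian bound $0\leq\mathcal K_\alpha\leq K\alpha^{-n/2}e^{-\theta^2/5\alpha}$ \cite{LY}. Hence, for each $\kappa\geq0$,
\begin{equation}\label{moment}
\int_{\mathcal S_n}(\alpha+\theta^2)^\kappa\,\mathcal K_\alpha^{d-1}dx\leq K\alpha^{\kappa-1-\omega/2}.
\end{equation}
The hypergeometric series of the zonal function is
\[
P_l(\theta)=\sum_{j=0}^l\frac{\prod_{i=0}^{j-1}(E_i-E_l)}{(n/2)_j\;j!}\,\sin^{2j}\frac\theta2 .
\]
Write $e^{-\alpha E_l}P_l=\sum_{j\geq0}\pi_j$, with $\pi_j$ homogeneous of degree $j$ in $(\alpha,\sin^2\frac\theta2)$. Each $\pi_j$ is a polynomial in $E_l$ of degree at most $j$. With $y=(\alpha+\theta^2)E_l$, it satisfies $|\pi_j|\leq y^j/j!$.

Put $j_0=\lfloor\omega/2\rfloor$ and $\kappa=(\omega+\varepsilon)/2$, so that $j_0<\kappa<j_0+1$. Using the series for $y\leq1$, and $|e^{-\alpha E_l}P_l|\leq1$ for $y\geq1$, we find
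\[
\Big|e^{-\alpha E_l}P_l-\sum_{j\leq j_0}\pi_j\Big|\leq K\min(y^{j_0+1},y^{j_0})\leq Ky^\kappa .
\]
Define $\tau_\Lambda(E_l)$ as the part $\alpha\leq1$ of \eqref{tadpole}, with $e^{-\alpha E_l}P_l$ replaced by $\sum_{j\leq j_0}\pi_j$. By \eqref{moment}, the $\alpha$-integrand of the remainder is at most $KE_l^\kappa\alpha^{\varepsilon/2-1}$. This is integrable at $0$, so $u_1(l)$ converges and $|u_1(l)|\leq K(1+l)^{\omega+\varepsilon-n+1}\leq K(1+l)^\gamma$.
\end{pf}

The insertion of a self-energy $f$ into the tadpole is
\[
\mathcal B[f](l)=\suml C_\Lambda^2\,\big(f(l_1)+\dots+f(l_d)\big).
\]
By \eqref{pc}, $\mathcal B[u_1]$ converges when $\gamma<\rho$. This fails only for the Barrett--Crane model, which needs a further subtraction.

\begin{lemma}\label{lem:two}
Let $D=d=4$. There are real numbers $a_\Lambda,b_\Lambda$ such that
\[
u_2(l):=\frac1{d_l}\Big(a_\Lambda+b_\Lambda\frac{E_l}{l+1}-\mathcal B[u_1](l)\Big)
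\]
converges for each $l$ as $\Lambda\to\infty$, and $|u_2(l)|\leq K$.
\end{lemma}

The proof is in Appendix \ref{app}. In the other cases we put $a_\Lambda=b_\Lambda=0$ and $u_2=0$. This fixes the counter-term \eqref{ct}.

\subsection{The shifted covariance}

The renormalized self-energy may still grow with $l$, so we move it into the Gaussian measure. This is a device of the proof and does not change $\nu_\Lambda$. For an integer $l_0\geq0$ and a number $u_0\geq0$, set
\[
u(l)=u_0\one_{l=0}+\big(\lambda u_1(l)+\lambda^2u_2(l)\big)\one_{l>l_0},\qquad U(\bl)=\sum_cu(l_c),
\]
\begin{equation}\label{shift}
C^u=\frac{C_\Lambda}{1+UC_\Lambda}=:\chi\,C,\qquad T^u(l)=\suml C^u,\qquad\delta(l)=T^u(l)-t_\Lambda(l)-\frac{d_l\,u(l)}\lambda .
\end{equation}
The function $\delta$ is the part of the tadpole that remains uncancelled. We take $u_0=0$ except in Section \ref{sec:ng}.

\begin{lemma}\label{lem:shift}
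Let $r\geq1$ and $u_0=0$. There is an $l_0$, independent of $\Lambda$, such that $\chi$ and $\delta$ are analytic in the complex disc $|\lambda|\leq(4r)^2$ and satisfy there
\begin{equation}\label{data}
|\chi|\leq2,\qquad|\arg\chi|\leq\tfrac15,\qquad|\delta(l)|\leq K(1+l)^{-4/5}.
\end{equation}
As $\Lambda\to\infty$, $\chi$ converges pointwise and $\delta$ converges in $\ell^2(\mathbb N)$. For a fixed real $0<\lambda\leq r^2$, the bounds and the convergence also hold for any $u_0\geq0$, with $K$ depending on $\lambda$ and $u_0$.
\end{lemma}
\begin{pf}
By Lemmas \ref{lem:pc}--\ref{lem:two},
\[
C(\bl)\,|\lambda u_1(l_c)+\lambda^2u_2(l_c)|\leq K(1+l_c)^{\gamma-n-1},
\]
and $\gamma<n+1$. Choose $l_0$ so that this is at most $1/(10d)$ for $l_c>l_0$. Then $1+UC_\Lambda$ lies within $1/10$ of $[1,\infty)$, which gives the bounds on $\chi$.

Next, $T^u=T_\Lambda-\mathcal B[u]+\mathcal E$, where $\mathcal E(l)=\suml C_\Lambda^3U^2/(1+UC_\Lambda)$. The function $v=u-\lambda u_1-\lambda^2u_2$ is supported on $l\leq l_0$. The definitions of $u_1$, $u_2$ and $t_\Lambda$ give
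\[
\delta(l)=-\mathcal B[\tilde u](l)+\mathcal E(l)-\frac{d_l\,v(l)}\lambda,\qquad
\tilde u=\begin{cases}u-\lambda u_1&D=d=4,\\ u&\text{otherwise.}\end{cases}
\]
The last term has finite support, and is a polynomial in $\lambda$ when $u_0=0$. The function $\tilde u$ is bounded, except for $(D,d)=(3,4)$, where it is $O((1+l)^{1+\varepsilon})$. In each case \eqref{pc} gives $|\mathcal B[\tilde u](l)|\leq K(1+l)^{-1+2\varepsilon}$. Also $C^3|U|^2\leq KC^2p^{2\gamma-n-1}$, and $2\gamma-n-1-\rho\leq-1+2\varepsilon$ in all three cases of \eqref{exponents}. So $\mathcal E$ obeys the same bound. This proves \eqref{data}. Analyticity and convergence follow by dominated convergence.
\end{pf}

\section{Non-perturbative renormalization}

\subsection{Intermediate field representation}

Let $\sigma_{c,l}$ be independent $d_l\times d_l$ Hermitian matrices with densities proportional to $\exp(-\frac{d_l}2\Tr\,\sigma_{c,l}^2)$, and let $\E$ be the expectation over them. On $V_\bl$ put $\Sigma_\bl=\sum_c\sigma_{c,l_c}$, each matrix acting on its own factor. With $z=\sqrt\lambda$, define
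\[
A=\bigoplus_\bl\chi(\bl)C(\bl)\Sigma_\bl,\qquad\mathfrak R=C^u(1+izA)^{-1},\qquad
L=\sum_{c,l}\delta(l)\Tr\,\sigma_{c,l},\qquad q=\Tr A^2-\E\,\Tr A^2,
\]
\begin{equation}\label{F}
F_\Lambda=\exp\Big(-izL-\frac{z^2}2q+\Tr\,\eta(zA)\Big),\qquad\eta(y)=-\log(1+iy)+iy+\frac{y^2}2 .
\end{equation}
Each $\Tr\,\sigma_{c,l}$ has variance one, so $L$ is a convergent Gaussian series. For finite $\Lambda$, $C^u$ and $T^u$ decay faster than any power, and $A$ is almost surely of trace class.

\begin{proposition}\label{prop:if}
Let $0<\lambda\leq r^2$ and $\Lambda<\infty$. Then $\nu_\Lambda$ is well defined, and
\begin{equation}\label{char}
\int e^{2i\,\mathrm{Re}\langle J,\Psi\rangle}d\nu_\Lambda=\frac{\E\big[F_\Lambda\,e^{-\langle J,\mathfrak RJ\rangle}\big]}{\E F_\Lambda},\qquad
\E F_\Lambda\geq\exp\Big(-\frac{\lambda d}2\|\delta\|_{\ell^2}^2\Big).
\end{equation}
\end{proposition}
\begin{pf}
Let $\mu^u$ be the Gaussian measure with variances $C^u$. Since $UC_\Lambda$ is of trace class and $1+UC_\Lambda\geq9/10$, we have $\mu_\Lambda\propto\exp(\sum_{c,l}u(l)\Tr M_{c,l})\,\mu^u$. Completing the square in \eqref{action2} and using \eqref{shift}, we obtain
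\[
e^{-S_\Lambda}\mu_\Lambda\propto e^{-W}\mu^u,\qquad W=\sum_{c,l}\frac\lambda{2d_l}\Tr X_{c,l}^2,\qquad X_{c,l}=M_{c,l}-\big(T^u(l)-\delta(l)\big)\mathbb I .
\]
The constant is finite because $T^u-\delta\in\ell^2$. As $0\leq W<\infty$ almost surely, the measure can be normalized.

The Gaussian Fourier transform gives $e^{-W}=\E\exp(-iz\sum_{c,l}\Tr\,\sigma_{c,l}X_{c,l})$, and
\[
\sum_{c,l}\Tr\,\sigma_{c,l}X_{c,l}=\sum_\bl\langle\varphi_\bl,\Sigma_\bl\varphi_\bl\rangle-\Tr A+L .
\]
The integrand has modulus one, so we may integrate over $\varphi$ first:
\[
\int e^{-W+2i\,\mathrm{Re}\langle J,\Psi\rangle}d\mu^u=\E\Big[\frac{e^{iz\Tr A-izL}}{\det(1+izA)}e^{-\langle J,\mathfrak RJ\rangle}\Big]
=e^{-\frac\lambda2\E\Tr A^2}\;\E\big[F_\Lambda e^{-\langle J,\mathfrak RJ\rangle}\big].
\]
This proves the identity in \eqref{char}.

Under $\mu^u$, each entry of $M_{c,l}$ has variance $\suml(C^u)^2$. Since $\E\Tr\,\sigma_{c,l}^2=d_l$, it follows that
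\[
\int W\,d\mu^u=\frac\lambda2\sum_{c,l}\Big(d_l\suml(C^u)^2+\delta(l)^2\Big)=\frac\lambda2\E\Tr A^2+\frac{\lambda d}2\|\delta\|^2_{\ell^2}.
\]
Jensen's inequality for $\int e^{-W}d\mu^u$ now gives the lower bound.
\end{pf}

Differentiating \eqref{char} in $J$ expresses the correlation functions through a permanent:
\begin{equation}\label{corr}
\int d\nu_\Lambda\prod_{i=1}^k\langle J_i,\Psi\rangle\langle\Psi,J_i'\rangle=\frac{\E\big[F_\Lambda\,\mathrm{per}\big(\langle J_i,\mathfrak RJ'_j\rangle\big)_{i,j\leq k}\big]}{\E F_\Lambda}.
\end{equation}

\subsection{Uniform bounds}

We use two standard facts about a standard Gaussian vector $\xi$. Here $\|\cdot\|_k$ is the $L^k$ norm.
\begin{itemize}
\item \emph{Concentration} \cite{Ledoux}. If $f$ is $\ell$-Lipschitz, then $\mathbb P(f>\E f+t)\leq e^{-t^2/2\ell^2}$. For $f\geq0$ this implies $\|f\|_k\leq\E f+K\ell\sqrt k$, and $\E e^{af^2}\leq2e^{2a(\E f)^2}$ for $0\leq a\leq1/(8\ell^2)$.
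\item \emph{Hypercontractivity} \cite{Janson}. A polynomial $f(\xi)$ of degree two satisfies $\|f\|_k\leq(k-1)\|f\|_2$ for $k\geq2$.
\end{itemize}
We apply them to sums over finitely many $\bl$, and then pass to the limit.

Let $x$ run over the eigenvalues, with multiplicity, of all the blocks $C(\bl)\Sigma_\bl$. Each eigenvalue inherits $p$ and $\chi$ from its block. Define
\[
Y=\Big(\sum|x|^3\Big)^{1/3},\qquad\Phi_R=\sum_{p\geq R}\min(x^2,|x|^3),\qquad
q_R=\sum_{\bl\,:\,p\geq R}\chi^2C^2\big(\Tr\,\Sigma_\bl^2-\E\Tr\,\Sigma_\bl^2\big).
\]

\begin{lemma}\label{lem:gauss}
The following hold for all $k\geq2$.
\begin{itemize}
\item[(a)] $\|Y\|_k\leq K\sqrt k$.
\item[(b)] For each $a>0$, $\E e^{a\Phi_R}<\infty$ when $R$ is large enough.
\item[(c)] For any complex function $\chi$ with $|\chi|\leq2$, the series $q_R$ converges in $L^k$ and $\|q_R\|_k\leq Kk\,R^{-1/2}$.
\end{itemize}
\end{lemma}
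\begin{pf}
The variables $\xi_{c,l}=\sqrt{d_l}\,\sigma_{c,l}$ are standard Gaussian for the Hilbert--Schmidt norm. The Cauchy--Schwarz inequality over colors, and \eqref{pc} with $\rho\geq1$, give
\begin{equation}\label{HS}
\sum_{\bl\,:\,p\geq R}C^2\,\Tr\,\Sigma_\bl^2\leq d\sum_{c,l}\Big(\suml C^2\one_{p\geq R}\Big)\Tr\,\sigma_{c,l}^2
\leq\sum_{c,l}\frac{K\,\Tr\,\xi_{c,l}^2}{d_l\max(R,1+l)}=:\langle\xi,Q_R\,\xi\rangle .
\end{equation}
The block $(c,l)$ has real dimension $d_l^2$. Hence $\|Q_R\|\leq K/R$ and $\Tr\,Q_R^2\leq K/R$.

(a) Wick's rule gives $\E\Tr\,\sigma_{c,l}^4\leq3d_l$, so $\E\Tr|\Sigma_\bl|^3\leq K\prod_id_{l_i}$. By the last statement of Lemma \ref{lem:pc}, $\E Y^3<\infty$. The variable $Y$ is a Schatten norm of an operator linear in $\xi$, and it is dominated by the Hilbert--Schmidt norm. By \eqref{HS} it is Lipschitz, and concentration applies.

(b) The function $\min(|x|,|x|^{3/2})$ is $\frac32$-Lipschitz. By the Hoffman--Wielandt inequality, the vector of ordered eigenvalues of a Hermitian matrix is $1$-Lipschitz for the Hilbert--Schmidt norm. So \eqref{HS} shows that $\Phi_R^{1/2}$ is $KR^{-1/2}$-Lipschitz. Also $\E\Phi_R\leq\E Y^3$. Concentration gives the claim for $R\geq Ka$.

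(c) Split $\chi^2$ into the positive and negative parts of its real and imaginary parts. Each part gives a centered quadratic form in $\xi$, with a matrix $0\leq Q\leq4Q_R$. Its variance is $2\Tr\,Q^2\leq32\Tr\,Q_R^2\leq K/R$. The same bound holds for all partial sums, which proves convergence. Hypercontractivity gives the $L^k$ estimate.
\end{pf}

We now replace $z$ by a complex variable $w$, with $\chi$ and $\delta$ evaluated at $\lambda=w^2$. Let
\[
\mathcal D_r=\{z:|z|\leq r,\ |\arg z|\leq\pi/4\}\cup\{0\},\qquad\zeta=\frac1{12(1+Y)} .
\]

\begin{proposition}\label{prop:bound}
Let $\chi$ and $\delta$ be analytic for $|w|\leq4r$ and satisfy \eqref{data}. There are random variables $\mathcal F_\Lambda$ with $\sup_\Lambda\E\mathcal F_\Lambda^2<\infty$ and the following property. Almost surely, $F_\Lambda$ and $\mathfrak R$ are analytic on the $\zeta$-neighbourhood of $\mathcal D_r$, and there
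\[
|F_\Lambda(w)|\leq\mathcal F_\Lambda,\qquad\|\mathfrak R(w)\|\leq16/m^2 .
\]
\end{proposition}
\begin{pf}
Let $\Omega=\{y:|\mathrm{Im}\,y|\leq2|\mathrm{Re}\,y|+\frac12\}$. For $y\in\Omega$, the distance from $1+iy$ to $(-\infty,0]$ is at least $1/8$. Hence $\eta$ is analytic on $\Omega$, and
\begin{equation}\label{eta}
|1+iy|^{-1}\leq8,\qquad|\eta(y)|\leq K\min(|y|^2,|y|^3).
\end{equation}
Let $z\in\mathcal D_r$ and $|w-z|\leq\zeta$, so that $|w|\leq2r$. The eigenvalues of $wA$ are
\[
y=z\chi x+(w-z)\chi x .
\]
The first term makes an angle of at most $\frac\pi4+\frac15<\arctan2$ with the real axis. The second has modulus at most $2\zeta Y\leq\frac16$. Thus $y\in\Omega$, and $|y|\leq4r|x|$. Since $C\leq m^{-2}$, the bound on $\mathfrak R$ follows. Since $Y<\infty$, the series $\Tr\,\eta(wA)$ converges uniformly and is analytic.

Fix a scale $R$. The functions $L(w)$ and $q_R(w)$ are analytic on $|w|\leq4r$ with values in every $L^k$. We represent them by their Taylor series, with coefficients $L_j$ and $q_{R,j}$, and put
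\[
L^*=\sum_j(2r)^j|L_j|,\qquad q_R^*=\sum_j(2r)^j|q_{R,j}| .
\]
Cauchy's estimate, with \eqref{data} and Lemma \ref{lem:gauss}(c), gives $\|L^*\|_k\leq K\sqrt k$ and $\|q_R^*\|_k\leq KkR^{-1/2}$.

We split \eqref{F} at the scale $R$. The finitely many eigenvalues with $p<R$ contribute $\prod e^{iy}(1+iy)^{-1}$ times a bounded deterministic factor. By \eqref{eta} this is at most $K_Re^{K_RY}$ in modulus, for a constant $K_R$ depending on $R$. The eigenvalues with $p\geq R$ contribute $-\frac12w^2q_R+\sum\eta(y)$ to the exponent. Therefore
\[
|F_\Lambda(w)|\leq\mathcal F_\Lambda:=K_R\exp\big(K_RY+K(L^*+q_R^*+\Phi_R)\big),
\]
where $K$ depends on $r$ but not on $R$.

The variables $Y$ and $L^*$ have exponential moments of all orders, uniformly in $\Lambda$. For $R$ large, Lemma \ref{lem:gauss}(b) bounds $\E e^{8K\Phi_R}$, and the moment bound on $q_R^*$ bounds $\E e^{8Kq_R^*}$ uniformly in $\Lambda$. H\"older's inequality completes the proof.
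\end{pf}

\subsection{The ultraviolet limit}\label{sec:uv}

\noindent\textit{\textbf{Proof of Theorem \ref{main}(i)}}: Fix $\lambda>0$ and $r\geq\max(1,\sqrt\lambda)$. As $\Lambda\to\infty$, each term in the exponent of \eqref{F} converges in probability:
\begin{itemize}
\item $L$ converges in $L^2$, because $\delta$ converges in $\ell^2$.
\item In $q$, the finite sum over $p<R$ converges, and the rest is uniformly small by Lemma \ref{lem:gauss}(c).
\item $\Tr\,\eta(zA)$ converges almost surely, because $|\eta(y)|\leq K|x|^3$ and $Y<\infty$.
\end{itemize}
By Proposition \ref{prop:bound}, $F_\Lambda$ is bounded in $L^2$. It therefore converges in $L^1$ to some $F_\infty$, and $\E F_\infty>0$ by \eqref{char}. The resolvent $\mathfrak R$ is uniformly bounded and converges block by block. Hence the characteristic functionals \eqref{char} and the correlation functions \eqref{corr} converge.

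By \eqref{corr}, $\int|\varphi_{\bl,\mathbf m}|^2d\nu_\Lambda\leq KC(\bl)$. By \eqref{sumrules}, the slice $R\leq p<2R$ contributes at most $KR^{n(d-1)-2}$ to $\sum_\bl d_{l_1}\cdots d_{l_d}C(\bl)$. So $\int\|\Psi\|^2_{H^{-s'}}d\nu_\Lambda$ is bounded whenever $2s'>n(d-1)-2$. Choosing such an $s'<s$, the compact embedding $H^{-s'}\subset H^{-s}$ gives tightness. With the convergence of the characteristic functionals, this proves weak convergence to a measure $\nu$. Moments of all orders are uniformly bounded, so their limits are the moments of $\nu$.\hfill$\square$

\subsection{Non-Gaussianity}\label{sec:ng}

\noindent\textit{\textbf{Proof of Theorem \ref{main}(ii)}}: Consider the constant mode $\varphi_0=\int\Psi\,d\mathbf g$, whose block $\bl=0$ is one-dimensional. In the limit, the corresponding entry of $\mathfrak R$ is $C^u(0)/(1+iy)$, with $y$ real and $C^u(0)>0$. Its real part is positive. By \eqref{char} and dominated convergence, the characteristic function of $\varphi_0$ under $\nu$ tends to zero at infinity. So $\varphi_0$ is not almost surely constant.

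Now take any $u_0>0$, which does not change $\nu_\Lambda$. Freeze $\chi$ and $\delta$ at the given $\lambda$, so that they are constant in $w$. By Lemma \ref{lem:shift} they satisfy \eqref{data}, and Propositions \ref{prop:if} and \ref{prop:bound} apply. Since $C^u(0)\leq1/(d\,u_0)$, equation \eqref{corr} gives
\[
\int|\varphi_0|^{2k}d\nu\leq K(u_0)\;k!\;(d\,u_0)^{-k}\qquad\text{for all }k .
\]
As $u_0$ is arbitrary, $\int e^{a|\varphi_0|^2}d\nu<\infty$ for every $a$. No non-constant Gaussian variable has this property.\hfill$\square$

\subsection{Borel summability of the renormalized series}

We use the Nevanlinna--Sokal theorem \cite{Sokal}. Let $f$ be analytic in a disc $\{\mathrm{Re}\,\lambda^{-1}>\lambda_0^{-1}\}$, and suppose that in this disc, for all $j$,
\begin{equation}\label{NS}
\Big|f(\lambda)-\sum_{i<j}f_i\lambda^i\Big|\leq K^{j+1}j!\,|\lambda|^j .
\end{equation}
Then $\sum f_i\lambda^i$ is Borel summable, and its Borel sum is $f$ in the disc.

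\medskip
\noindent\textit{\textbf{Proof of Theorem \ref{main}(iii)}}: Let $\mathcal G_\Lambda(z)$ be the numerator or the denominator of \eqref{corr}. Apply Cauchy's estimate to its integrand on the disc of radius $\zeta$ around $z\in\mathcal D_r$. Proposition \ref{prop:bound} and Lemma \ref{lem:gauss}(a) give
\begin{equation}\label{gevrey}
|\partial_z^j\mathcal G_\Lambda(z)|\leq K\,j!\;\E\big[12^j(1+Y)^j\mathcal F_\Lambda\big]\leq K^{j+1}(j!)^{3/2}.
\end{equation}
In particular $\mathcal G_\Lambda$ is smooth on $\mathcal D_r$ and analytic in its interior. The integrand is invariant under $(w,\sigma)\mapsto(-w,-\sigma)$, so the odd derivatives of $\mathcal G_\Lambda$ vanish at $0$.

By Section \ref{sec:uv}, $\mathcal G_\Lambda$ converges on $(0,r]$. By Vitali's theorem it converges in the interior of $\mathcal D_r$ to an analytic function. The bounds \eqref{gevrey} make all derivatives equicontinuous. They therefore converge on the whole of $\mathcal D_r$, including at $0$, and \eqref{gevrey} holds for $\Lambda=\infty$. The limit denominator is positive on $(0,r]$ and $r$ is arbitrary. This proves real analyticity on $\lambda>0$.

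The denominator equals $1$ at $z=0$. By \eqref{gevrey} its modulus is at least $\frac12$ on some $\mathcal D_{r_0}$, with $r_0>0$ independent of $\Lambda$. On $\mathcal D_{r_0}$ the quotient $f_\Lambda$ in \eqref{corr} again satisfies \eqref{gevrey}, with a larger $K$. This follows by induction from Leibniz's rule and $i!\,(j-i)!\leq j!$. The derivatives of $f_\Lambda$ at $0$ converge as $\Lambda\to\infty$, and the odd ones vanish. Taylor's formula at order $2j$ in $z$ has a remainder at most
\[
K^{2j+1}\sqrt{(2j)!}\;|z|^{2j}\leq K^{2j+1}2^j\,j!\,|\lambda|^j .
\]
This is \eqref{NS}, uniformly in $\Lambda\leq\infty$, on the half-disc $\mathrm{Re}\,\lambda>0$, $|\lambda|<r_0^2$. The half-disc contains a disc of the required form.

It remains to identify the coefficients. For finite $\Lambda$, $t_\Lambda$ grows polynomially while $C_\Lambda$ decays faster than any power. We may thus differentiate $e^{-S_\Lambda}$ under $\mu_\Lambda$ at $\lambda=0^+$. The Taylor coefficients of $f_\Lambda$ are therefore the sums of Feynman amplitudes of \eqref{action}, counter-terms included.\hfill$\square$

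\section{Conclusion}

We have constructed the quartic melonic TGFT on $(SO(D)/SO(D-1))^{\times d}$ without cut-off, at every positive coupling, for all $D,d\geq3$ for which its melonic one-loop four-point graph converges. For $SU(2)/U(1)$ in rank four, this replaces the perturbative analysis of \cite{LO} by an existence and summability theorem. For $SO(4)/SO(3)$ in rank four, it settles the renormalizability question of \cite{LO,CLO} for this interaction, with the counter-terms listed in Section 4.

The result has limits. When $(D-1)(d-3)\geq4$ we have shown only that the four-point graph diverges, and we make no claim about a limit measure. We have not treated necklace, higher order or simplicial interactions, Lorentzian signature, or a non-trivial Immirzi parameter. The block structure of Proposition \ref{prop:vertex} relies only on gauge invariance, so it remains available for other ways of imposing simplicity. For those models, the first step would be an analogue of Lemma \ref{lem:pc}.

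\appendix
\section{The two-loop counter-term of the Barrett--Crane model}\label{app}

We prove Lemma \ref{lem:two}. Here $\mathcal S_3=SU(2)$, $d_l=(l+1)^2$, and $(l+1)P_l$ is the $SU(2)$ character of dimension $l+1$. We label representations by their dimensions $(a,j,k,e)=(l_1+1,\dots,l_4+1)$. Then $N=I/(ajke)$, where $I$ is the number of independent $SU(2)$ intertwiners. Explicitly, $I$ counts the common elements of
\[
\mathcal J=\{|j-k|+1,\,|j-k|+3,\dots,\,j+k-1\}\quad\text{and}\quad\{|a-e|+1,\,|a-e|+3,\dots,\,a+e-1\}.
\]
In particular $I\leq a$, $|\mathcal J|=\min(j,k)$, and $I=0$ unless $e$ is within $a-1$ of $\mathcal J$.

Let $f(y)=e^{-2(y-4+m^2)/\Lambda^2}(y-4+m^2)^{-2}$. By symmetry in the three internal colors, with $a=l+1$,
\begin{equation}\label{A1}
\mathcal B[u_1](l)=u_1(l)B_\Lambda(l)+3\sum_{j,k\geq1}u_1(j-1)\,\Theta_a(j,k),\qquad
\Theta_a=\sum_{e\geq1}\frac{I^2}{a^2}f(a^2+j^2+k^2+e^2).
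\end{equation}
Put $P=j+k$ and $\psi(e)=f(1+j^2+k^2+e^2)$. Uniformly in $\Lambda$,
\begin{equation}\label{A2}
|\psi^{(i)}(e)|\leq KP^{-4-i}\quad(i=0,1,2),\qquad0\leq\psi(e)-f(a^2+j^2+k^2+e^2)\leq Ka^2P^{-6}.
\end{equation}
These bounds hold for $e\geq1$, and for all real $e$ when $j,k\geq2$. We have $\Theta_1=\sum_{s\in\mathcal J}\psi(s)$. Define
\[
\beta(j,k)=\sum_{s\in\mathcal J}\psi'(s)-\psi(P-1),
\]
which is $O(P^{-4})$. We claim that
\begin{equation}\label{A3}
\Big|\Theta_a-\Theta_1-\frac{a^2-1}{3a}\,\beta\Big|\leq Ka^2P^{-5}+KaP^{-4}\,\one_{\min(j,k,|j-k|)<a}.
\end{equation}

This is trivial for $a=1$. If $\min(j,k)<a$, the sums $\Theta_a$ and $\Theta_1$ have $O(a)$ non-zero terms. Each of the three terms on the left is then $O(aP^{-4})$.

Suppose now that $2\leq a\leq\min(j,k)$. The sum $\Theta_a$ has $O(P)$ non-zero terms, so replacing $f$ by $\psi$ costs $O(a^2P^{-5})$. Let $\mathcal X=\{-a+1,-a+3,\dots,a-1\}$, and for $e\in\mathbb Z$ let $\tilde I(e)=\#\{i\in\mathcal X:e+i\in\mathcal J\}$. Extend $I$ by zero to $e\leq0$. Then $I=\tilde I$ for $|e|\geq a$, and for all $e$ if $|j-k|\geq a$. Replacing $I$ by $\tilde I$ therefore costs at most the last term of \eqref{A3}. What remains is
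\[
\frac1{a^2}\sum_{i,i'\in\mathcal X}\ \sum_{e\,:\,e+i,\,e+i'\in\mathcal J}\psi(e).
\]
Fix $i,i'$, and put $i_0=\min(i,i')$ and $h=|i-i'|/2$, an integer smaller than $|\mathcal J|$. Then $s=e+i_0$ runs over $\mathcal J$ with its $h$ largest elements removed. By Taylor's formula and \eqref{A2}, the inner sum equals
\[
\sum_{s\in\mathcal J}\psi(s)-i_0\sum_{s\in\mathcal J}\psi'(s)-h\,\psi(P-1)+O(a^2P^{-5}).
\]
We have $-i_0=h-(i+i')/2$, and $\mathcal X$ is symmetric. So $-i_0$ and $h$ have the same average over $\mathcal X^2$, namely
\[
\frac1{a^2}\sum_{i_1,i_2=1}^a|i_1-i_2|=\frac{a^2-1}{3a}.
\]
This proves \eqref{A3}.

Since $(a^2-1)/a=E_l/(l+1)$, we take
\[
a_\Lambda=3\sum_{j,k}u_1(j-1)\,\Theta_1(j,k),\qquad b_\Lambda=\sum_{j,k}u_1(j-1)\,\beta(j,k).
\]
Both sums converge for finite $\Lambda$. At fixed $P$ there are fewer than $P$ pairs $(j,k)$, and $O(a)$ of them satisfy $\min(j,k,|j-k|)<a$. Lemma \ref{lem:one} gives $|u_1(j-1)|\leq KP^{2+\varepsilon}$, and together with \eqref{pc} it gives $|u_1(l)B_\Lambda(l)|\leq Ka^{1+\varepsilon}$. From \eqref{A1} and \eqref{A3},
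\[
d_l\,|u_2(l)|\leq Ka^{1+\varepsilon}+Ka^2\sum_{P\geq2}P^{-2+\varepsilon}\leq Ka^2=Kd_l .
\]
Every term converges as $\Lambda\to\infty$, and the majorant does not depend on $\Lambda$. Hence $u_2(l)$ converges.\hfill$\square$

\end{document}
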